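\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Bundles trivialized by proper morphisms]{Vector bundles trivialized by proper morphisms and the trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\longrightarrow X$ be a surjective morphism of proper varieties over an algebraically closed field, with $X$ smooth and projective. Biswas and dos Santos showed that the vector bundles trivialized by $f$ are the representations of a group scheme, which is finite and \'etale if $f$ is separable and may be infinite otherwise. We give a short proof of their theorem. Finiteness follows from the non-degeneracy of the trace form of a separable field extension. The counterexample, valid in every positive characteristic, is given by one $2\times2$ transition matrix.
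\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of Biswas and dos Santos in \cite{BdS2}, a result which arose from their study of Nori's fundamental group scheme.

Fix an algebraically closed field $k$. For a morphism $f:Y\longrightarrow X$ of varieties over $k$, write $\cT_Y(X)$ for the category of those vector bundles $E$ on $X$ for which $f^*E$ is trivial, with all $\cO_X$--linear maps as morphisms. In \cite[Theorem 1]{BdS2} the variety $X$ is smooth and projective. We need only that it be normal and proper, a generality already reached in \cite{TZ}.

\begin{thm}\label{main}
Consider a normal proper variety $X$ over $k$, a point $x_0\in X(k)$, and a proper surjective morphism of varieties $f:Y\longrightarrow X$.

\emph{(i)} The category $\cT_Y(X)$ is neutral Tannakian, with fibre functor $x_0^*$. Write $G(Y/X)$ for its affine group scheme.

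\emph{(ii)} If $f$ is separable, the group scheme $G(Y/X)$ is finite and \'etale.

\emph{(iii)} For every $k$ of positive characteristic, there are a smooth projective curve $X$ and a finite, surjective, inseparable $f$ for which $G(Y/X)$ is not finite.
\end{thm}

The three parts are proved in Lemma \ref{tannakian}, Theorem \ref{separable} and Proposition \ref{example}. The main point of (ii) is the following. The images of the objects of $\cT_Y(X)$ in $f_*\cO_Y$ add up to a subalgebra $\cA$, which is a quotient of a single object $Q$. The trace form exhibits $\cA$ as the image of a map $Q\longrightarrow Q^\vee$. So $\cA$ is itself an object of $\cT_Y(X)$, and $G(Y/X)$ turns out to be a group of permutations of a fibre of $\mathbf{Spec}\,\cA$. Earlier proofs are recalled in Section \ref{earlier}; none of their results is used here.

\section{Preliminaries}

\subsection{Conventions and standard facts}\label{conventions}
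Varieties are integral schemes of finite type over $k$, and $R(V)$ is the function field of the variety $V$. A dominant morphism $Y\longrightarrow X$ is called \emph{separable} when the possibly transcendental extension $R(Y)/R(X)$ is separable; each finite subextension is then separable. The dual of a coherent sheaf $\mathcal F$ is written $\mathcal F^\vee$.

A neutral Tannakian category is equivalent, through its fibre functor, to the category of finite dimensional representations of its affine group scheme \cite[Theorem 2.11]{DM}. We also use two textbook criteria.

\begin{itemize}
\item[(a)] A homomorphism $G\longrightarrow G'$ of affine group schemes over $k$ is a closed immersion if every finite dimensional representation of $G$ is a subquotient of the restriction of a finite dimensional representation of $G'$ \cite[Proposition 2.21(b)]{DM}.
\item[(b)] A finite locally free commutative algebra is \'etale if and only if its trace form is a perfect pairing \cite[I, 4.10]{SGA1}. In particular, the trace form of a finite separable field extension is non-degenerate.
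\end{itemize}

\subsection{Earlier proofs}\label{earlier}
The original proof of (i) rests on Nori--semistability. That of (ii) starts from the theorem of \cite{BdS1} that the objects of $\cT_Y(X)$ are essentially finite, and goes on to treat the local and \'etale parts of Nori's torsors separately. Antei and Mehta \cite{AM} extended the theorem of \cite{BdS1} to normal varieties, using semistability and the action of stabilizers in a Galois closure. The simplest proof of (ii) known to us is that of Tonini and Zhang \cite{TZ}, which applies to stacks and avoids semistability. They reduce to a finite morphism, normalize in a Galois closure, pass to the quotient stack, and compare the resulting Tannakian categories. The argument below works directly with the given $f$ and constructs no auxiliary covering.

The idea of looking for an \'etale subalgebra of $f_*\cO_Y$ is due to Parameswaran and Subramanian \cite[\S3]{PS} and to Balaji and Parameswaran \cite[\S6]{BP}. For finite separable morphisms of smooth projective varieties, they obtain one from the Harder--Narasimhan filtration. It is suggested in \cite[Remark 14]{BdS2}, following Parameswaran, that an extension of this method might reprove (ii). We define the subalgebra differently, so that slopes play no role.

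For (iii), Biswas and dos Santos observe that it suffices to find infinitely many simple objects, and we keep this reduction. They take the objects from Pauly \cite{Pa}, who works in characteristic two with the equations of the Frobenius map on the moduli space of rank two bundles over a curve of genus two. St\"abler \cite{St} later found families of stable bundles trivialized by a power of Frobenius in every positive characteristic, by degenerating syzygy bundles on plane curves and passing to \'etale coverings. Section \ref{inseparable} replaces these constructions by a direct calculation.

\section{Vector bundles trivialized by a separable morphism}

In this section $X$, $x_0$ and $f:Y\longrightarrow X$ are as in Theorem \ref{main}, and $\cT=\cT_Y(X)$. Both $X$ and $Y$ are proper varieties, so their global functions are constant.

\subsection{The Tannakian category}
The following lemma is routine and does not require separability.

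\begin{lem}\label{tannakian}
The kernel, image and cokernel sheaves of a morphism in $\cT$ belong to $\cT$. The category $\cT$ is neutral Tannakian, with fibre functor $x_0^*$.
\end{lem}

\begin{proof}
Let $\varphi:E\longrightarrow E'$ be a morphism in $\cT$. In trivializations of $f^*E$ and $f^*E'$, the map $f^*\varphi$ is a constant matrix. As $f$ is surjective, $\varphi$ has the same rank at all points of $X$. As $X$ is reduced, $\operatorname{coker}\varphi$ is locally free. Hence the sequences
\begin{gather*}
0\longrightarrow\operatorname{im}\varphi\longrightarrow E'\longrightarrow\operatorname{coker}\varphi\longrightarrow0,\\
0\longrightarrow\ker\varphi\longrightarrow E\longrightarrow\operatorname{im}\varphi\longrightarrow0
\end{gather*}
are locally split, consist of vector bundles, and remain exact after any pull--back. The kernel, image and cokernel of a constant matrix are trivial bundles, which proves the first assertion.

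It follows that $\cT$ is abelian and that $x_0^*$ is exact. If $x_0^*\varphi=0$, then $\operatorname{im}\varphi$ is a vector bundle of rank zero; so $x_0^*$ is faithful. Finally, $\cT$ contains $\cO_X$, whose ring of endomorphisms is $k$, and it is closed under direct sums, tensor products and duals, all of which commute with pull--back.
\end{proof}

\subsection{Finiteness of $G(Y/X)$ through the trace form}

\begin{thm}\label{separable}
If $f$ is separable, then $G(Y/X)$ is a closed subgroup scheme of a constant symmetric group $\mathfrak S_n$. In particular, it is finite and \'etale.
\end{thm}

Since $f$ is proper and surjective, $f_*\cO_Y$ is a coherent $\cO_X$--subalgebra of the constant sheaf $R(Y)$.

\begin{dfn}
Let $\cA\subseteq f_*\cO_Y$ be the sum of the images of all $\cO_X$--linear maps $E\longrightarrow f_*\cO_Y$ with $E\in\cT$.
\end{dfn}

By coherence, finitely many of these images suffice. Taking a direct sum, we obtain a surjection
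\[
q:Q\longrightarrow\cA,\qquad Q\in\cT.
\]
The sheaf $\cA$ is a subalgebra, because it contains the image of the unit $\cO_X\longrightarrow f_*\cO_Y$ and that of the product map $Q\otimes Q\longrightarrow f_*\cO_Y$.

\begin{proof}[Proof of Theorem \ref{separable}]
Normality and separability are used only in the following step.

\medskip
\emph{Claim:} The algebra $\cA$ belongs to $\cT$ and is \'etale over $\cO_X$.

\medskip
The generic stalk $L$ of $\cA$ is a finite dimensional $R(X)$--subalgebra of $R(Y)$, hence a finite separable field extension of $R(X)$. Local sections of $\cA$ are integral over $\cO_X$ and $X$ is normal, so $\operatorname{Tr}_{L/R(X)}$ sends $\cA$ into $\cO_X$. This gives a map
\[
\tau:\cA\longrightarrow\cA^\vee,\qquad \tau(\alpha)(\beta)=\operatorname{Tr}_{L/R(X)}(\alpha\beta).
\]
It is bijective at the generic point by separability, and therefore injective, $\cA$ being torsion free. In the composition
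\[
Q\xrightarrow{\ q\ }\cA\xrightarrow{\ \tau\ }\cA^\vee\xrightarrow{\ q^\vee\ }Q^\vee,
\]
the first arrow is surjective and the other two are injective. Thus $\cA$ is isomorphic to the image of a morphism in $\cT$, and $\cA\in\cT$ by Lemma \ref{tannakian}. Now $\tau$ is itself a morphism in $\cT$, so its cokernel is a vector bundle, necessarily of rank zero. The trace form of $\cA$ is therefore perfect, and the Claim follows from criterion (b) of Section \ref{conventions}.

\medskip
By the Claim, $A=x_0^*\cA$ is a representation of $G(Y/X)$, and as an algebra it is isomorphic to $k^n$ for some $n$. The unit and the multiplication of $\cA$ are morphisms in $\cT$, so $G(Y/X)$ acts by algebra automorphisms. The automorphism group scheme of the algebra $k^n$ is the constant group $\mathfrak S_n$, whence a homomorphism
\[
\rho:G(Y/X)\longrightarrow\mathfrak S_n.
\]
If $E\in\cT$ has rank $r$, the natural injection
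\[
E\longrightarrow f_*f^*E\cong(f_*\cO_Y)^{\oplus r}
\]
takes values in $\cA^{\oplus r}$, by the definition of $\cA$. So every finite dimensional representation of $G(Y/X)$ embeds in some $A^{\oplus r}$. By criterion (a), $\rho$ is a closed immersion.
\end{proof}

\begin{rmk}
Although Theorem \ref{main} does not require it, the same algebra shows that the objects of $\cT$ come from representations of one finite quotient of the \'etale fundamental group; compare \cite[Theorem 8(1)]{BdS2}. Indeed, $f$ factors through a surjection onto the connected \'etale covering $\pi:P=\mathbf{Spec}\,\cA\longrightarrow X$. For $E\in\cT$ we have
\[
H^0(P,\pi^*E)=\operatorname{Hom}(E^\vee,\cA)=\operatorname{Hom}(E^\vee,f_*\cO_Y)=H^0(Y,f^*E).
\]
A trivialization of $f^*E$ therefore descends to $P$, and $\cT=\cT_P(X)$. In particular $\pi^*\cA$ is a trivial bundle. Its structure constants lie in $k$, so it is the split algebra $\cO_P^n$. Hence $\pi$ is Galois, say with group $\Gamma$, and Galois descent identifies $\cT$ with the category of representations of $\Gamma$.
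\end{rmk}

\section{Failure of finiteness for the Frobenius morphism}\label{inseparable}

In this section $k$ has characteristic $p>0$.

\subsection{A family of rank two bundles on a plane curve}
Let $X\subset\mathbb P^2_k$ be the curve
\[
T_2^{4p}-T_0T_1^{4p-1}-T_0^{4p-1}T_2=0.
\]
It misses the point $(0:0:1)$, so the open subsets $U_0=\{T_0\ne0\}$ and $U_1=\{T_1\ne0\}$ of $X$ cover it. The partial derivatives of the equation with respect to $T_2$ and $T_0$ are $-T_0^{4p-1}$ and $T_0^{4p-2}T_2-T_1^{4p-1}$. They vanish together only at $(0:0:1)$. Thus $X$ is a smooth plane curve, and in particular irreducible.

Put $x=T_1/T_0$, $y=T_2/T_0$ and $K=R(X)$. The functions $x,y$ are regular on $U_0$, and $1/x,y/x$ are regular on $U_1$. Dividing the relation $y^{4p}=x^{4p-1}+y$ by $x^{3p}$ gives
\begin{equation}\label{split}
w^p=a+b,\qquad\text{where}\quad w=\frac{y^4}{x^3},\quad a=x^{p-1},\quad b=\frac{y}{x^{3p}}.
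\end{equation}
The same relation gives $dy=x^{4p-2}dx$, so $dx$ generates the differentials on $U_0$. Hence $da=-x^{p-2}dx\ne0$, and
\begin{equation}\label{independent}
\text{$1$ and $a$ are linearly independent over $K^p$.}
\end{equation}

Let $Y=X$, and let $f:Y\longrightarrow X$ be the $k$--morphism which raises the homogeneous coordinates to the $p$th power. It is well defined because the equation has coefficients in $\mathbb F_p$. It is finite and surjective, and $f^*K=K^p$. The matrices
\[
N=\begin{pmatrix}x&-x^2\\1&-x\end{pmatrix},\qquad
M=f^*N=\begin{pmatrix}x^p&-x^{2p}\\1&-x^p\end{pmatrix}
\]
have square zero. The kernel of $M$ on $K^{\oplus2}$ is spanned by the column vector $u=(x^p,1)$, so it contains no non-zero constant vector.

\begin{dfn}
For $t\in k^*$, let $E_t$ be the rank two vector bundle on $X$ with transition matrix $1+twN$. Its local sections are the pairs $(\sigma_0,\sigma_1)$, with $\sigma_i$ a local section of $\cO_{U_i}^{\oplus2}$, such that
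\[
\sigma_0=(1+twN)\,\sigma_1\quad\text{on }U_0\cap U_1.
\]
\end{dfn}

\subsection{Infinitely many irreducible representations of $G(Y/X)$}

\begin{prp}\label{example}
The bundles $E_t$, $t\in k^*$, are pairwise non--isomorphic simple objects of $\cT_Y(X)$. Consequently, for any base point, $G(Y/X)$ is not finite.
\end{prp}

\begin{proof}
\emph{The bundle $f^*E_t$ is trivial.} By \eqref{split} and $M^2=0$, its transition matrix is
\[
1+tw^pM=(1+taM)(1+tbM).
\]
The matrix $aM$ is regular on $U_0$. The matrix $bM$ is regular on $U_1$, its entries being $y/x^p$, $y/x^{2p}$ and $y/x^{3p}$ up to sign. Both are nilpotent, so the two factors are invertible on $U_0$ and $U_1$ respectively, and they trivialize $f^*E_t$. Written over $U_0$, the global sections of $f^*E_t$ are the vectors
\[
(1+taM)v,\qquad v\in k^{\oplus 2}.
\]

\emph{The object $E_t$ is simple.} Suppose that it has a subobject of rank one. In the frame over $U_0$, its generic fibre is spanned by some $\ell\in K^{\oplus2}$. Its pull--back is trivial, hence contains a global section $(1+taM)v$ with $v\ne0$. Thus
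\[
\det(f^*\ell,v)+ta\det(f^*\ell,Mv)=0.
\]
Both determinants lie in $K^p$, so both vanish by \eqref{independent}. Then $v$ and $Mv$ are multiples of $f^*\ell$, and $v$ is an eigenvector of the nilpotent matrix $M$. So $Mv=0$, which is impossible for a non-zero constant vector.

\emph{If $E_s\cong E_t$, then $s=t$.} Let $H$ be the matrix over $U_0$ of an isomorphism $E_s\longrightarrow E_t$. Its pull--back acts on global sections through some $C\in\mathrm{GL}_2(k)$, which means that
\[
(f^*H)(1+saM)=(1+taM)C.
\]
By \eqref{independent} we may compare the coefficients of $1$ and $a$. This gives $f^*H=C$ and $sCM=tMC$. Therefore $C$ preserves $\ker M$, so $(C-\lambda)u=0$ for an eigenvalue $\lambda\in k$ of $C$. The entries of $u$ are linearly independent over $k$, so $C=\lambda$, and $s=t$.

We have found infinitely many irreducible representations of $G(Y/X)$. A finite group scheme has only finitely many, since they are the simple modules over the finite dimensional algebra dual to its ring of functions.
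\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}
Equation \eqref{split} says that Frobenius annihilates the class of the cocycle $w/T_0^2$ in $H^1(X,\cO_X(-2))$. The failure of Frobenius to be injective on the cohomology of a negative line bundle is the phenomenon studied by Tango \cite{Ta}.

Like the bundles of \cite{Pa} and \cite{St}, the $E_t$ are stable. A line subbundle of non-negative degree would pull back to a line subbundle of $\cO_Y^{\oplus2}$ of non-negative degree. The latter is necessarily trivial, contradicting the simplicity of $E_t$.
\end{rmk}

\end{document}
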